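\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\sm}{\setminus}
\newcommand{\exc}{\operatorname{exc}}

\title{A short proof of the approximate version of Sumner's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn, Mycroft and Osthus showed that $(2+o(1))n$ vertices are enough for a
tournament to contain every directed tree on $n$ vertices, and that $(1+o(1))n$
vertices are enough for trees of bounded maximum degree. We give a short proof of
both statements. It avoids the regularity lemma and is self-contained apart from
the inequalities of Markov and Chernoff.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

Giving a direction to each edge of a complete graph produces a \emph{tournament},
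and doing the same to a tree produces a \emph{directed tree}. In 1971 Sumner made
the following conjecture (see~\cite{RW}).

\begin{conj}\label{sumner}
For $n\ge 2$, every directed tree on $n$ vertices is a subgraph of every
tournament on $2n-2$ vertices.
\end{conj}

One vertex fewer is not enough, since a regular tournament on $2n-3$ vertices has
no vertex of outdegree $n-1$ and so misses the outward star.

Write $f(n)$ for the least number of vertices which forces a tournament to contain
all directed trees on $n$ vertices. H\"aggkvist and Thomason~\cite{HT} proved that
$f(n)=O(n)$. Median orders were brought to the problem by Havet and
Thomass\'e~\cite{HTh}, and led to El Sahili's bound $f(n)\le 3n-3$~\cite{ES}. This
was improved by Dross and Havet~\cite{DH}, and recently to
$f(n)\le\lceil(18n-23)/7\rceil$ by Ai and Lian~\cite{AL}. These arguments are
elementary, but they do not reach the constant~$2$. That constant was first
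obtained by K\"uhn, Mycroft and Osthus.

\begin{theo}[\cite{KMO}]\label{main}
For every $\alpha>0$ the following two statements are true.
\begin{enumerate}
\item If $n$ is sufficiently large, then every tournament on at least
$2(1+\alpha)n$ vertices contains every directed tree on $n$ vertices.
\item If $\Delta$ is fixed and $n$ is sufficiently large, then every tournament on
at least $(1+\alpha)n$ vertices contains every directed tree on $n$ vertices with
maximum degree at most~$\Delta$.
\end{enumerate}
\end{theo}

The same authors went on to prove Conjecture~\ref{sumner} for large
$n$~\cite{KMOexact}. Mycroft and Naia~\cite{MN} extended~(2) to polylogarithmic
$\Delta$. Benford and Montgomery~\cite{BM} extended it to $\Delta\le cn$, where
$c=c(\alpha)>0$, and they strengthened~(1) by showing that $(1+\alpha)n+k$ vertices
suffice for a tree with $k$ leaves.

To our knowledge, all previous proofs of either part of Theorem~\ref{main} rest on
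Szemer\'edi's regularity lemma. The one in~\cite{KMO} also needs the Hamiltonicity
of robust outexpanders, a random allocation of the vertices of the tree to
clusters, and a second randomised embedding for trees of unbounded degree. Here we
prove Theorem~\ref{main} without any of these. We do not recover the stronger
results of~\cite{KMOexact,MN,BM}.

\subsection{Outline of the proof}

Call the number of spare vertices needed to guarantee a copy of a tree its
\emph{excess}. If several trees are embedded one after another in the same
tournament, then the spare vertices can be reused, and so we pay only for the
largest excess. For~(2), suppose that the worst excess of a bounded degree tree on
$n$ vertices is about $an$, where $a>0$. We obtain a contradiction by cutting the
tree into pieces which share their spare vertices.

In Section~\ref{sec:dense} we do this for tournaments with many edges in both
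directions across every cut. In such a tournament any two vertices can be joined,
through a small reserved set, by a short path of any prescribed orientation. So we
may embed a large branch of the tree wherever there is room, and connect it up
afterwards. In Section~\ref{sec:trans} we do it for almost-transitive tournaments.
In Section~\ref{sec:proof} we show that every tournament is close to being
transitive or has a large part of the first kind, and deduce~(2).

Part~(1) is reduced to~(2) in Section~\ref{sec:unbounded}. Every tree consists of a
core of bounded degree with small trees attached to it. Suppose that those attached
by outward edges have $y$ vertices in total. Before embedding anything, we greedily
set aside about $2y$ vertices among which \emph{every} other vertex has more than
$y$ outneighbours, and we do likewise for the inward edges. The core can then be
embedded anywhere in the rest of the tournament.

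Several ideas are borrowed. The plan for~(2) comes from~\cite{KMO}: argue from the
best possible constant, separate the well-connected case from the almost-transitive
one, and give a well-connected part more than its share of the tree. So does the
case distinction in Lemma~\ref{path}. The core is essentially the `heart'
of~\cite{HT}. Connecting paths through a random reserved set are used in~\cite{BM},
and the first half of the proof of Lemma~\ref{reservoir} is a version of a lemma of
Taylor on robust outexpanders (see~\cite[Lemma~5.1]{DT}). Lemma~\ref{dominate}
combines the classical greedy construction of a dominating set with multiplicative
weights~\cite{LW}. Fan, Lu and Chen~\cite{FLC} set aside a dominating set in order
to attach one leaf in their work on Burr's conjecture. The steps which we believe
to be new are the embedding in Lemma~\ref{dense}, the reduction in
Lemma~\ref{reduction} and the one-step proof of Lemma~\ref{decomp}.

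\section{Definitions}

\subsection{Notation}

The number of vertices of a digraph $G$ is $|G|$, and $e(X\to Y)$ counts the edges
directed from $X$ to $Y$. If $X_1,\dots,X_k$ is a sequence of disjoint vertex sets,
then an edge from $X_j$ to $X_i$ with $i<j$ is called \emph{backward}. We write
$x\ll y$ to mean that $x$ is positive and sufficiently small in terms of $y$.

Degrees, subtrees and components of a directed tree $T$ refer to the underlying
tree, and $\Delta(T)$ is its maximum degree. A \emph{directed path} has all its
edges pointing the same way, and may be a single vertex. If $K$ is a subtree of
$T$, then exactly one edge joins $K$ to each component $D$ of $T-K$. We call $D$ an
\emph{outcomponent} if this edge points towards $D$, and an \emph{incomponent}
otherwise. The \emph{excess} $\exc(T)$ is the least integer $s\ge0$ such that every
tournament on $|T|+s$ vertices contains $T$.

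We use Chernoff's inequality in the form
$\mathbb P(X\le \mathbb EX/2)\le e^{-\mathbb EX/8}$, where $X$ is binomial
(see~\cite[Theorem~2.1]{JLR}).

\subsection{A linear bound}

Part~(i) of the next lemma is R\'edei's theorem~\cite{R}. Part~(ii), and the
argument which we reproduce, are due to Havet and Thomass\'e~\cite{HTh}.

\begin{lemma}\label{linear}
{\rm(i)} Every tournament has a spanning directed path.
{\rm(ii)} Every tournament on $4n-3$ vertices contains every directed tree $T$ on
$n$ vertices. In particular, $\exc(T)\le 3n$.
\end{lemma}

\begin{proof}
Label the vertices with consecutive integers so as to maximise the number of edges
$i\to j$ with $i<j$. Whenever $i<j$, at least half of $i+1,\dots,j$ are
outneighbours of $i$, since otherwise we would gain by moving $i$ to just after
$j$. Likewise at least half of $i,\dots,j-1$ are inneighbours of $j$. Taking
$j=i+1$ proves~(i).

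For~(ii), let $I_k=\{-2k,\dots,2k\}$ and take $I_{n-1}$ as the set of labels. We
embed $T$ one vertex at a time, starting at $0$ and keeping the embedded part
connected. We ensure that the first $k+1$ vertices lie in $I_k$ and that, for every
$d$, they occupy fewer than $d/2+1$ of the last $d$ elements of $I_k$ and fewer
than $d/2+1$ of the first $d$. By symmetry, suppose that the next vertex has to be
an outneighbour of $i\in I_k$, and let $d=2k-i$. Then $i$ has at least $d/2+1$
outneighbours in $\{i+1,\dots,2k+2\}$, so one of them is unoccupied, and we use it.
Our condition is preserved, as $I_{k+1}$ has two new elements at each end and only
one more vertex is occupied.
\end{proof}

\subsection{Basic tree properties}

\begin{lemma}\label{core}
Let $T$ be a directed tree on $n$ vertices and let $s>0$. Then $T$ has a non-empty
subtree $K$ such that
\begin{itemize}
\item[(i)] every component of $T-K$ has at most $s$ vertices, and
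\item[(ii)] for each edge $e$ of $K$, both components of $T-e$ have more than $s$
vertices.
\end{itemize}
In particular $\Delta(K)\le n/s$, and $K$ is a single vertex if $s=n/2$.
\end{lemma}

\begin{proof}
Take a minimal non-empty subtree $K$ satisfying~(i). If $e$ is an edge of $K$ and a
component $D$ of $T-e$ has at most $s$ vertices, then $K-D$ is a smaller one. This
proves~(ii), from which the last two assertions follow.
\end{proof}

\begin{lemma}\label{path}
Every directed tree $T$ on $n$ vertices contains a directed path $P$ such that
$m^-+m^+\le 2n/3$, where $m^-$ and $m^+$ are the orders of a largest incomponent
and a largest outcomponent of $T-P$ (or $0$ if there is none).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{core} with $s=n/3$. If $K$ is a directed path, take $P=K$.
Otherwise some vertex $x$ has two outneighbours or two inneighbours in $K$, say the
former, and we take $P=x$. Now $T-x$ has two outcomponents with more than $n/3$
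vertices each. At least one of these is not counted by $m^-+m^+$.
\end{proof}

\section{Embedding trees of bounded maximum degree in a cut-dense tournament}
\label{sec:dense}

We call a tournament $G$ on $N$ vertices \emph{$\mu$-cut-dense} if
\[
e(S\to V(G)\sm S)\ge\mu|S|(N-|S|)\qquad\text{for all } S\subseteq V(G).
\]
Taking complements gives the same bound for the edges into $S$. In particular, all
indegrees and outdegrees are at least $\mu(N-1)$. This section shows that in such a
tournament we need only pay for the excess of trees of half the size.

\begin{lemma}\label{dense}
Suppose that $1/N\ll\mu,\delta,1/\Delta$, where $\mu,\delta<1$. Let $G$ be a
$\mu$-cut-dense tournament on $N$ vertices, and let $T$ be a directed tree with
$\Delta(T)\le\Delta$. If $|T|+\exc(D)\le(1-\delta)N$ for every subtree $D$ of $T$
with $|D|\le|T|/2$, then $G$ contains~$T$.
\end{lemma}

\subsection{Reserving vertices for short paths}

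\begin{lemma}\label{reservoir}
For all $0<\mu,\delta<1$ there are $r\ge2$ and $c>0$ such that, for large $N$,
every $\mu$-cut-dense tournament $G$ on $N$ vertices has a set $W$ of at most
$\delta N$ vertices with the following property. For any distinct $u,v\in V(G)$ and
any orientation $P$ of the path $x_0x_1\dots x_r$, there are at least $cN$
internally disjoint copies of $P$ which start at $u$, end at $v$ and have all their
internal vertices in $W$.
\end{lemma}

\begin{proof}
Let $t=\mu^2N/20$ and $r=\lceil4/\mu^2\rceil+2$, and fix $u$, $v$ and $P$. Let
$S_1$ be the outneighbourhood of $u$ if $x_0\to x_1$, and its inneighbourhood
otherwise. So $|S_1|\ge\mu N/2$. For $1\le i<r$, let $S_{i+1}$ consist of the
vertices with at least $t$ inneighbours in $S_i$ if $x_i\to x_{i+1}$, and of those
with at least $t$ outneighbours in $S_i$ otherwise.

Suppose that $\mu N/2\le|S_i|\le(1-\mu/2)N$ and, by symmetry, that
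$x_i\to x_{i+1}$. The set $S_i\sm S_{i+1}$ induces a tournament whose indegrees are
all less than $t$, so it has at most $2t+1$ vertices. Counting the edges which
leave $S_i$ gives
\[
\mu|S_i|(N-|S_i|)\le|S_{i+1}\sm S_i|\,|S_i|+t(N-|S_i|),
\]
and so $|S_{i+1}\sm S_i|\ge(\mu-\mu/10)\mu N/2=9t$. Hence
$|S_{i+1}|\ge|S_i|+7t-1\ge|S_i|+\mu^2N/4$. It follows that $|S_i|>(1-\mu/2)N$ for
some $i<r$. Every vertex has at least $\mu(N-1)-\mu N/2\ge t$ neighbours of each
kind in a set of this size, so $S_{i+1}=\dots=S_r=V(G)$.

We can now trace a copy of $P$ back from $v\in S_r$ through $S_{r-1},\dots,S_1$ to
$u$. There are at least $t$ candidates for each internal vertex, so we can avoid
$u$, the vertices already chosen and any given set of at most $t/2$ vertices.
Repeating this, we find at least $t/(2r)$ internally disjoint copies of $P$ from
$u$ to $v$.

Put each vertex in $W$ independently with probability $\delta/2$, and let
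$c=(\delta/2)^r\mu^2/(80r)$. The number of our copies whose internal vertices all
lie in $W$ is binomial with mean at least $2cN$, so it is less than $cN$ with
probability at most $e^{-cN/4}$. There are at most $2^rN^2$ choices of $u$, $v$ and
$P$, and $\mathbb P(|W|>\delta N)\le1/2$ by Markov's inequality. So some outcome is
as required.
\end{proof}

By considering the second vertices of these paths, we see that every vertex of $G$
has at least $cN$ outneighbours and at least $cN$ inneighbours in $W$.

\subsection{Proof of Lemma~\ref{dense}}

We may assume that $|T|\ge2$, so that the hypothesis gives $|T|\le N$. Take $r$,
$c$ and $W$ from Lemma~\ref{reservoir}. Let $\lambda=c/(2r\Delta(2\Delta)^r)$, and
choose $J$ with $\sum_{j=1}^J\lambda/j>1$. As $J$ does not depend on $N$, we may
assume that $N$ is large compared with $J$.

By Lemma~\ref{core} there is a vertex $x^*$ such that each component of $T-x^*$ has
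at most $|T|/2$ vertices. Root $T$ at $x^*$, and write $T(x)$ for the subtree formed
by $x$ and its descendants. Embed $x^*$ anywhere outside $W$. We extend the
embedding in steps $j=1,\dots,J$, stopping as soon as fewer than $cN/2$ vertices of
$T$ remain. Before step $j$ the embedded vertices will form a subtree $T_0$ such
that $T-T_0$ has at most $jr\Delta$ components, and at most $(j-1)r$ vertices of
$W$ will be occupied.

In step $j$, let $Q$ be a largest component of $T-T_0$, so that
\[
(2\Delta)^r\le\frac{cN}{2jr\Delta}\le|Q|\le\frac{|T|}{2}.
\]
Then $Q=T(x_1)$ for some child $x_1$ of a vertex $x_0\in T_0$. For $1\le i<r$, let
$x_{i+1}$ be a child of $x_i$ with the most descendants. As long as
$|T(x_i)|\ge2$, this child exists and
$|T(x_{i+1})|\ge(|T(x_i)|-1)/\Delta\ge|T(x_i)|/(2\Delta)$. So $x_r$ is defined, and
$D=T(x_r)$ satisfies $|D|\ge|Q|/(2\Delta)^r\ge\lambda N/j$.

The number of unoccupied vertices outside $W$ is at least
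\[
(1-\delta)N-(|T|-|D|)\ge|D|+\exc(D),
\]
so we can embed $D$ among them. Now Lemma~\ref{reservoir} offers $cN>rJ$ internally
disjoint copies of the path $x_0\dots x_r$ between the images of $x_0$ and $x_r$.
One of these has no occupied internal vertex, and we use it to embed
$x_1,\dots,x_{r-1}$ in $W$. This completes the step. It creates at most $r\Delta$
new components and uses fewer than $r$ vertices of $W$, as required.

Step $j$ embeds at least $\lambda N/j$ vertices, so $J$ steps would embed more than
$N$. Hence we stop early, with fewer than $cN/2$ vertices left. We embed these in
$W$ one at a time, each parent before its children. This is possible because every
vertex has at least $cN$ neighbours of each kind in $W$, and fewer than
$rJ+cN/2<cN$ vertices of $W$ are ever occupied.\qed

\section{Embedding trees of unbounded maximum degree}\label{sec:unbounded}

The next lemma says that small trees attached to a subtree $K$ cost about two
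vertices of the tournament for each of their own, however $K$ is embedded.

\begin{lemma}\label{reduction}
Let $T$ be a directed tree on $n$ vertices, let $s>0$, and let $K$ be a non-empty
subtree such that every component of $T-K$ has at most $s$ vertices. If
\[
N\ge|K|+\exc(K)+2(n-|K|)+20\big(s+\sqrt{N\ln N}\big),
\]
then every tournament $G$ on $N$ vertices contains $T$.
\end{lemma}

\subsection{Sets which dominate every vertex many times}

\begin{lemma}\label{dominate}
Let $G$ be a tournament on $N\ge2$ vertices, and let $0\le m\le N$ be an integer.
Then there is a set $Y$ of $m$ vertices such that every vertex outside $Y$ has at
least $m/2-2\sqrt{N\ln N}$ outneighbours in $Y$. The same holds with inneighbours
in place of outneighbours.
\end{lemma}

\begin{proof}
Let $\eta=\sqrt{(\ln N)/N}<1$. We build $Y$ one vertex at a time, starting from the
empty set. At each stage, a vertex $u\notin Y$ with $d$ outneighbours in $Y$ has
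weight $w(u)=(1-\eta)^d$. Let $\sigma$ be the sum of these weights, so initially
$\sigma=N$. For $v\notin Y$, let $w^-(v)$ be the total weight of $v$ and its
inneighbours outside $Y$. Since any two vertices are joined by exactly one edge,
\[
\sum_{v\notin Y}w(v)w^-(v)=\frac{\sigma^2}{2}+\frac12\sum_{v\notin Y}w(v)^2
\ge\frac{\sigma^2}{2}.
\]
So $w^-(v)\ge\sigma/2$ for some $v\notin Y$, and we add this $v$ to $Y$. Then $v$
loses all its weight, and each of its inneighbours loses an $\eta$-fraction of its
weight. Thus $\sigma$ is multiplied by at most $1-\eta/2$.

After $m$ steps, a vertex outside $Y$ with $d$ outneighbours in $Y$ satisfies
\[
e^{-\eta d/(1-\eta)}\le(1-\eta)^d\le\sigma\le Ne^{-\eta m/2}.
\]
Therefore
\[
d\ge(1-\eta)\Big(\frac m2-\frac{\ln N}{\eta}\Big)
\ge\frac m2-\frac{\eta N}{2}-\frac{\ln N}{\eta}\ge\frac m2-2\sqrt{N\ln N}.
\]
For the last assertion, reverse all the edges.
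\end{proof}

\subsection{Proof of Lemma~\ref{reduction}}

Let $y$ and $z$ be the total numbers of vertices in the outcomponents and the
incomponents of $T-K$ respectively, so $y+z=n-|K|$. Let
$h=\lceil8s+4\sqrt{N\ln N}\rceil$. The hypothesis implies that
$N\ge(2y+h)+(2z+h)+|K|+\exc(K)$.

By Lemma~\ref{dominate} there is a set $Y$ of $2y+h$ vertices in which every other
vertex has at least $y+4s$ outneighbours. By the same lemma applied to $G-Y$, there
is a set $Z$ of $2z+h$ vertices, disjoint from $Y$, in which every vertex outside
$Y\cup Z$ has at least $z+4s$ inneighbours. At least $|K|+\exc(K)$ vertices lie
outside $Y\cup Z$, and we embed $K$ among them.

Now take the outcomponents $D$ in turn. The image of the vertex to which $D$ is
attached has at least $4s\ge4|D|$ unoccupied outneighbours in $Y$, so we can embed
$D$ among these by Lemma~\ref{linear}(ii). The incomponents are embedded in $Z$ in
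the same way.\qed

\section{Embedding trees in an almost-transitive tournament}\label{sec:trans}

We begin with a lemma for fitting together the pieces of a tree, which will be used
again in Section~\ref{sec:proof}.

\begin{lemma}\label{assemble}
Let $U_1,U_2,U_3$ be disjoint vertex sets in a tournament $G$ such that each vertex
lies in at most $b$ backward edges. Let the vertices of a directed tree $T$ be
partitioned into induced forests $T_1,T_2,T_3$ with no backward edges. Suppose that
$G[U_2]$ contains some component $C$ of $T_2$, and that
\begin{equation}\label{room}
|U_i|\ge|T_i|+\exc(D)+b
\end{equation}
for each $i$ and each component $D\ne C$ of $T_i$. Then $G$ contains $T$.
\end{lemma}

\begin{proof}
Contracting the components of $T_1,T_2,T_3$ turns $T$ into a smaller tree. So we
can list these components, starting with $C$, so that each later one is joined by
exactly one edge to those before it. We embed them in this order, placing $T_i$ in
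$U_i$.

Suppose that the next component $D$ lies in $T_i$. Its embedded neighbour lies in
$T_j$ for some $j\ne i$, and has an image $u\in U_j$. If $j<i$, then the edge
between them points towards $D$, and all but at most $b$ vertices of $U_i$ are
outneighbours of $u$. At most $|T_i|-|D|$ vertices of $U_i$ are occupied. So
by~\eqref{room}, $u$ has at least $|D|+\exc(D)$ unoccupied outneighbours in $U_i$,
and we embed $D$ among them. The case $j>i$ is symmetric.
\end{proof}

\begin{lemma}\label{transitive}
Let $a,b\ge0$, and let $T$ be a directed tree on $n$ vertices such that
$\exc(D)\le a|D|+b$ for every subtree $D$ of $T$. Let $G$ be a tournament on at
least $(1+2a/3)n+4b+2$ vertices, ordered so that each vertex lies in at most $b$
edges which point against the order. Then $G$ contains $T$.
\end{lemma}

\begin{proof}
Take $P$, $m^-$ and $m^+$ from Lemma~\ref{path}. Let $T_1$ be the union of the
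incomponents of $T-P$, let $T_2=P$, and let $T_3$ be the union of the
outcomponents. As $m^-+m^+\le2n/3$, there is room in $G$ for consecutive intervals
$U_1,U_2,U_3$ with
\[
|U_1|=\lceil|T_1|+am^-+2b\rceil,\qquad|U_2|=|P|,\qquad
|U_3|=\lceil|T_3|+am^++2b\rceil.
\]
By Lemma~\ref{linear}(i), $G[U_2]$ contains $P$. So Lemma~\ref{assemble} applies
with $C=P$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Partitioning the tournament}

The following lemma replaces the decomposition algorithm of~\cite{KMO}.

\begin{lemma}\label{decomp}
Let $\mu>0$, and let $G$ be a tournament on $N$ vertices. Then there are disjoint
sets $V_1,\dots,V_k$, covering all but at most $\mu N$ vertices of $G$, such that
each vertex lies in at most $\mu N$ backward edges and each $G[V_i]$ is
$\mu^2$-cut-dense.
\end{lemma}

\begin{proof}
Among all sequences of disjoint vertex sets, choose one which minimises the cost
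\[
\#\{\text{backward edges}\}+\mu^2\sum_i\binom{|V_i|}{2}
+\mu N\cdot\#\{\text{uncovered vertices}\}.
\]
The sequence with the single term $V(G)$ costs at most $\mu^2N^2$, so at most
$\mu N$ vertices are uncovered. If a vertex lay in more than $\mu N$ backward
edges, then removing it from its set would reduce the cost. If some
$S\subseteq V_i$ had $e(S\to V_i\sm S)<\mu^2|S||V_i\sm S|$, then replacing $V_i$ by
the two sets $V_i\sm S$ and $S$, in this order, would reduce the cost.
\end{proof}

We now begin the proof of~(2). Fix $\Delta\ge2$, and let $E(n)$ be the largest
excess of a directed tree on $n$ vertices with maximum degree at most $\Delta$. Let
$a=\limsup_{n\to\infty}E(n)/n$, so $a\le3$ by Lemma~\ref{linear}(ii). Statement~(2)
says that $a=0$. Suppose instead that $a>0$, let
\[
1/n\ll\mu\ll\gamma\ll a,1/\Delta,
\]
and put $b=4\mu n$. Let $T$ be a directed tree on $n$ vertices with
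$\Delta(T)\le\Delta$. The difference $E(m)-(a+\mu)m$ is bounded above independently
of $m$, and $n$ is large, so
\begin{equation}\label{hyp}
\exc(D)\le a|D|+b\qquad\text{for every subtree $D$ of $T$.}
\end{equation}
Let $G$ be a tournament on $N=\lceil(1+a-\mu)n\rceil$ vertices. We shall show that
$G$ contains $T$. This gives $E(n)\le(a-\mu)n+1$ for all large $n$, contradicting
the definition of $a$.

Apply Lemma~\ref{decomp} to $G$, and let $G'=G[V_1\cup\dots\cup V_k]$. Since
$\mu N\le b$, each vertex lies in at most $b$ backward edges, and
\begin{equation}\label{size}
(1+a)n-2b\le|G'|\le(1+a)n.
\end{equation}
Suppose first that $|V_i|<\gamma n$ for all $i$. List the vertices of $V_1$, then
those of $V_2$, and so on. Each vertex lies in at most $b+\gamma n\le2\gamma n$
edges which point against this order, and $|G'|\ge(1+2a/3)n+8\gamma n+2$
by~\eqref{size}. So $G'$ contains $T$ by~\eqref{hyp} and Lemma~\ref{transitive},
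applied with $2\gamma n$ in place of $b$.

\subsection{Partitioning the tree}

We are left with the case that $|V_j|\ge\gamma n$ for some $j$. Let
$U_1=\bigcup_{i<j}V_i$, $U_2=V_j$ and $U_3=\bigcup_{i>j}V_i$. Define
\[
n_i=\max\Big\{0,\Big\lfloor\frac{|U_i|-2b}{1+a}\Big\rfloor\Big\}\quad(i=1,3),
\qquad n_2=n-n_1-n_3.
\]
Then $|U_i|-3b\le(1+a)n_i\le|U_i|$ for $i=1,3$. Together with~\eqref{size}, this
gives
\begin{equation}\label{middle}
|U_2|\le(1+a)n_2\le|U_2|+8b,
\end{equation}
and in particular $n_2>0$. As $T$ has no directed cycle, we can order its vertices
so that every edge points forwards. Let $T_1$, $T_2$ and $T_3$ be the forests
induced by the first $n_1$ vertices, the next $n_2$ vertices and the last $n_3$
vertices. Let $C$ be a largest component of $T_2$.

\subsection{Embedding the tree}

It remains to check the conditions of Lemma~\ref{assemble}. If $i\in\{1,3\}$ and
$D$ is a component of $T_i$, then $n_i>0$, and so by~\eqref{hyp}
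\[
|U_i|\ge(1+a)n_i+2b\ge|T_i|+\exc(D)+b.
\]
For $i=2$, note that $(1+a/2)/(1+a)\le1-a/8$ because $a\le3$, and that
$10b\le a|U_2|/16$ because $\mu\ll\gamma,a$. So by~\eqref{hyp} and~\eqref{middle},
every subtree $D$ of $T$ with $|D|\le n_2/2$ satisfies
\begin{equation}\label{gain}
|T_2|+\exc(D)+b\le\Big(1+\frac a2\Big)n_2+2b\le\Big(1-\frac a8\Big)|U_2|+10b
\le\Big(1-\frac a{16}\Big)|U_2|.
\end{equation}
Each component $D\ne C$ of $T_2$ has at most $n_2/2$ vertices, so~\eqref{room}
holds for it. Inequality~\eqref{gain} also applies to every subtree $D$ of $C$ with
$|D|\le|C|/2$. As $G[U_2]$ is $\mu^2$-cut-dense and has at least $\gamma n$
vertices, it contains $C$ by Lemma~\ref{dense} with $\delta=a/16$.
Lemma~\ref{assemble} now shows that $G$ contains $T$, which proves~(2).

\subsection{Removing the degree bound}

To prove~(1), let $1/n\ll\alpha$, let $N=\lceil2(1+\alpha)n\rceil$, and let $T$ be
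any directed tree on $n$ vertices. Take $K$ from Lemma~\ref{core} with
$s=\alpha n/20$, so that $\Delta(K)\le20/\alpha$. Then $\exc(K)\le\alpha n/2$:
this follows from~(2) if $|K|$ exceeds a constant depending only on $\alpha$, and
from Lemma~\ref{linear}(ii) otherwise. Also $20\sqrt{N\ln N}\le\alpha n/2$. Hence
\[
|K|+\exc(K)+2(n-|K|)+20\big(s+\sqrt{N\ln N}\big)\le2n+2\alpha n\le N,
\]
and by Lemma~\ref{reduction} every tournament on $N$ vertices contains $T$.\qed

\begin{thebibliography}{99}

\bibitem{AL} J.~Ai and X.~Lian, An improved finite bound for oriented trees in
tournaments, arXiv:2608.11667.

\bibitem{BM} A.~Benford and R.~Montgomery, Trees with many leaves in tournaments,
arXiv:2207.06384.

\bibitem{DT} L.~DeBiasio and A.~Treglown, Arbitrary orientations of Hamilton cycles
in directed graphs of large minimum degree, arXiv:2505.09793.

\bibitem{DH} F.~Dross and F.~Havet, On the unavoidability of oriented trees,
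\emph{J. Combin. Theory Ser.~B} \textbf{151} (2021), 83--110.

\bibitem{ES} A.~El Sahili, Trees in tournaments, \emph{J. Combin. Theory Ser.~B}
\textbf{92} (2004), 183--187.

\bibitem{FLC} L.~Fan, J.~Lu and Y.~Chen, A near-linear upper bound for Burr's
conjecture, arXiv:2609.18175.

\bibitem{HT} R.~H\"aggkvist and A.~Thomason, Trees in tournaments,
\emph{Combinatorica} \textbf{11} (1991), 123--130.

\bibitem{HTh} F.~Havet and S.~Thomass\'e, Median orders of tournaments: a tool for
the second neighborhood problem and Sumner's conjecture, \emph{J. Graph Theory}
\textbf{35} (2000), 244--256.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs},
Wiley, 2000.

\bibitem{KMO} D.~K\"uhn, R.~Mycroft and D.~Osthus, An approximate version of
Sumner's universal tournament conjecture, \emph{J. Combin. Theory Ser.~B}
\textbf{101} (2011), 415--447.

\bibitem{KMOexact} D.~K\"uhn, R.~Mycroft and D.~Osthus, A proof of Sumner's
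universal tournament conjecture for large tournaments, \emph{Proc. London Math.
Soc.} \textbf{102} (2011), 731--766.

\bibitem{LW} N.~Littlestone and M.~K.~Warmuth, The weighted majority algorithm,
\emph{Inform. and Comput.} \textbf{108} (1994), 212--261.

\bibitem{MN} R.~Mycroft and T.~Naia, Unavoidable trees in tournaments,
\emph{Random Structures Algorithms} \textbf{53} (2018), 352--385.

\bibitem{R} L.~R\'edei, Ein kombinatorischer Satz, \emph{Acta Litt. Sci. Szeged}
\textbf{7} (1934), 39--43.

\bibitem{RW} K.~B.~Reid and N.~C.~Wormald, Embedding oriented $n$-trees in
tournaments, \emph{Studia Sci. Math. Hungar.} \textbf{18} (1983), 377--387.

\end{thebibliography}

\end{document}
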